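# Calibrated Representations of the Double Dyck Path Algebra: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Gorsky and Simental construct calibrated representations of the extended double Dyck path algebra from excellent weighted posets. We give a short proof of their theorem, in which the two cubic relations are deduced from the other relations. The theorem as printed is false: the poset must also contain no three-step chain with weights $a,qa,qta$ or $a,ta,qta$. We show that this condition is necessary and sufficient. It holds for partitions and multipartitions. We also give a closed formula for the coefficients of the action and determine when the representation is independent of them.

## 1. Introduction

The double Dyck path algebra $\mathbb A_{q,t}$ goes back to the proof of the Shuffle Conjecture by Carlsson and Mellit [CM]. Carlsson, Gorsky and Mellit [CGM] introduced its relative $\mathbb B_{q,t}$ and made it act on the equivariant $K$-theory of parabolic flag Hilbert schemes, in a basis indexed by chains of partitions. González, Gorsky and Simental [GGS] adjoined commuting operators $\Delta_{p_m}$ to obtain an algebra $\mathbb B_{q,t}^{\mathrm{ext}}$, and replaced Young's lattice by more general posets. Since then, further representations have been built from double affine Hecke algebras [BW], and the spherical subalgebra of $\mathbb B_{q,t}$ has been identified with the positive half of the elliptic Hall algebra [GGS2].

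This paper concerns the main construction of [GGS]. We work over $K=\mathbb C(q,t)$ and begin with the definitions used there.

**Definition 1.1.** A representation $V=\bigoplus_{k\ge0}V_k$ of $\mathbb B_{q,t}^{\mathrm{ext}}$ is ***calibrated*** if each $V_k$ is a direct sum of one-dimensional joint eigenspaces of $z_1,\dots,z_k$ and the $\Delta_{p_m}$, and no $z_i$ has eigenvalue zero.

**Definition 1.2.** Let $E$ be a graded poset in which every element takes part in finitely many covering relations. It is ***weighted*** if it carries functions $p_m:E\to K$, $m\ge1$, that separate its elements and have the following property: whenever $\mu$ covers $\lambda$, there is an $x\in K^*$ with $p_m(\mu)=p_m(\lambda)+x^m$ for all $m$. We then write $\mu=\lambda\cup x$ and call $x$ the ***weight*** of this step. We write $[\lambda;x,y,\dots]$ for the chain that starts at $\lambda$ and takes steps of weights $x,y,\dots$ in that order.

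A weighted poset is ***excellent*** if, for every chain $[\lambda;x,y]$, we have $y/x\notin\{1,(qt)^{\pm1}\}$ and exactly one of the following holds: $y=qx$; $y=tx$; $[\lambda;y,x]$ is a chain. In the last case the two chains form a ***square***.

An ***edge function*** assigns a scalar $c(\lambda;x)\in K^*$ to each step. From an excellent poset $E$ and an edge function $c$ one obtains a space $V(E,c)$ with explicit operators, recalled in Definition 3.3. The ***monodromy condition*** on $c$ asks that, for every square,

$$
\frac{c(\lambda;x)\,c(\lambda\cup x;y)}{c(\lambda;y)\,c(\lambda\cup y;x)}=-\frac{(x-ty)(x-qy)(y-qtx)}{(y-tx)(y-qx)(x-qty)}. \tag{1.1}
$$

The main theorem of [GGS] is Theorem 1.3 there, established through Theorems 3.25 and 3.26 (we refer throughout to the arXiv version). It asserts that $V(E,c)$ is a calibrated representation exactly when (1.1) holds, and that (1.1) always has a solution.

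**In this generality the statement is false**, already for a totally ordered set with four elements (Example 3.10). The obstruction is a ***hook***, by which we mean a chain of the form

$$
[\lambda;a,qa,qta]\qquad\text{or}\qquad[\lambda;a,ta,qta].
$$

We prove the following sharp form of the theorem. It covers every pair $(E,c)$ for which the original conclusion is true.

**Theorem 1.3.** *Let $E$ be an excellent weighted poset.*

1. *There is an edge function satisfying (1.1). One is given by formula (3.4).*
2. *For an edge function $c$, the space $V(E,c)$ is a representation of $\mathbb B_{q,t}^{\mathrm{ext}}$ if and only if $c$ satisfies (1.1) and $E$ has no hooks. The representation is then calibrated.*

Theorem 3.26 of [GGS] also asserts that $V(E,c)$ is independent of $c$ up to isomorphism. This too needs a hypothesis (Example 3.11). Let $\Sigma_E$ be the cell complex obtained from the Hasse diagram of $E$ by attaching a 2-cell along every square.

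**Theorem 1.4.** *Let $E$ be excellent and without hooks. The group $H^1(\Sigma_E;K^*)$ acts simply transitively on the isomorphism classes of the representations $V(E,c)$. There is a single class if any two elements of $E$ have a common lower bound, or if any two have a common upper bound.*

As far as we know, the argument in [GGS] is the only earlier treatment of general posets. It extends the computations for partitions in [CGM, Section 6]. Our proof replaces its three longest parts.

- **The cubic relations.** In [GGS] these are expanded in the basis and reduced, case by case, to identities of rational functions. We show that they follow formally from the other relations after multiplication by two linear factors (Lemma 2.2). It then suffices to see that those factors do not vanish. We are not aware of an earlier statement of this lemma.
- **The combinatorics of chains.** One sorting argument (Lemma 3.1) replaces a sequence of inductive lemmas. It adapts the classical fact that linear extensions of a poset are connected by adjacent transpositions, familiar from the theory of heaps; see for instance [Ste].
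- **The existence of edge functions.** A product formula replaces the presentation of the cycles of the Hasse diagram and the accompanying Yang–Baxter identity. The formula is modeled on those for partitions and Boolean posets in [GGS].

The short checks of the two quadratic relations (2.6) and (2.7) are essentially those of [GGS, Lemmas 3.22 and 3.24], and the view of edge functions as cochains also comes from that paper. We include these arguments in full. The only result quoted without proof is the classical polynomial representation of the affine Hecke algebra.

**Structure of the paper.** Section 2 lists the relations of $\mathbb B_{q,t}^{\mathrm{ext}}$ and proves the lemma on the cubic relations. Section 3 contains the proofs of Theorems 1.3 and 1.4, followed by examples.

## 2. The $\mathbb B_{q,t}$ Algebra

### 2.1. Generators and Relations

A representation of $\mathbb B_{q,t}^{\mathrm{ext}}$ is a $K$-vector space $V=\bigoplus_{k\ge0}V_k$ with maps $d_\pm:V_k\to V_{k\pm1}$ and operators $T_1,\dots,T_{k-1}$, $z_1,\dots,z_k$ and $\Delta_{p_m}$ $(m\ge1)$ on each $V_k$. Put $\varphi=(d_+d_--d_-d_+)/(q-1)$. The following relations are imposed on $V_k$:

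$$
(T_i-1)(T_i+q)=0,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\quad T_iT_j=T_jT_i\ \ (|i-j|>1), \tag{2.1}
$$

$$
T_iz_iT_i=qz_{i+1},\quad z_iT_j=T_jz_i\ \ (i\ne j,j+1),\quad z_iz_j=z_jz_i, \tag{2.2}
$$

$$
d_-^2T_{k-1}=d_-^2,\quad d_-T_i=T_id_-\ \ (i\le k-2),\quad d_+T_i=T_{i+1}d_+\ \ (i\le k-1), \tag{2.3}
$$

$$
z_id_-=d_-z_i\ \ (i\le k-1),\quad d_+z_i=z_{i+1}d_+\ \ (i\le k), \tag{2.4}
$$

$$
[\Delta_{p_m},\Delta_{p_n}]=[\Delta_{p_m},T_i]=[\Delta_{p_m},z_i]=[\Delta_{p_m},d_-]=0,\quad [\Delta_{p_m},d_+]=z_1^md_+, \tag{2.5}
$$

$$
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k\quad(k\ge1), \tag{2.6}
$$

$$
T_1d_+^2=d_+^2, \tag{2.7}
$$

$$
T_1\varphi d_+=qd_+\varphi\ \ (k\ge1),\qquad q\varphi d_-=d_-\varphi T_{k-1}\ \ (k\ge2). \tag{2.8}
$$

We call (2.8) the ***cubic relations***. The last relation in (2.3) is listed in [GGS] only for $i\ge2$; we verify it for all $i\ge1$, as in [CGM].

Relations (2.1) and (2.2) are those of the affine Hecke algebra. They imply the familiar fact that $T_i$ commutes with $z_i+z_{i+1}$ and with $z_iz_{i+1}$. We will use the following standard representation.

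**Theorem 2.1** ([Lus, Section 3], [Mac, Section 4.3]). *Let $s_i$ exchange $X_i$ and $X_{i+1}$ in $K[X_1,\dots,X_k]$. Relations (2.1) and (2.2) hold when $z_j$ acts as multiplication by $X_j$ and $T_i$ acts as the Demazure–Lusztig operator*

$$
\tau_if=f+\frac{X_i-qX_{i+1}}{X_i-X_{i+1}}\,(s_if-f).
$$

### 2.2. The Cubic Relations up to Torsion

For a linear map $A:V_k\to V_l$, set

$$
L_iA=z_iA,\qquad U_jA=qt\,Az_j .
$$

All the operations $L_i$ and $U_j$ commute with one another. On $V_k$, the failure of the cubic relations is measured by

$$
R_+=T_1\varphi d_+-qd_+\varphi\quad(k\ge1),\qquad R_-=q\varphi d_--d_-\varphi T_{k-1}\quad(k\ge2).
$$

**Lemma 2.2.** *If (2.1)–(2.7) hold, then*

$$
(L_1-U_k)(L_2-U_k)R_+=0,\qquad (L_1-U_k)(L_1-U_{k-1})R_-=0 .
$$

*Proof.* Relation (2.6) can be written in either of the forms

$$
(L_1-U_k)\,d_-d_+=(qL_1-U_k)\,d_+d_-,\qquad (L_1-U_k)\,\varphi=-L_1\,d_+d_- . \tag{2.9}
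$$

Let $P=d_+^2d_-$ and $N=(L_1-U_k)(L_2-U_k)$. Composing (2.9) with $d_+$ on either side and using (2.4), we get

$$
\begin{aligned}
(L_1-U_k)\,\varphi d_+&=-L_1\,d_+d_-d_+,\\
(L_2-U_k)\,d_+d_-d_+&=(qL_2-U_k)P,\\
(L_2-U_k)\,d_+\varphi&=-L_2P .
\end{aligned}
$$

Therefore

$$
N(\varphi d_+)=-qz_1z_2P+qt\,z_1Pz_k,\qquad N(d_+\varphi)=-z_1z_2P+qt\,z_2Pz_k .
$$

Since $N$ is symmetric in $L_1$ and $L_2$, it commutes with left multiplication by $T_1$. Hence

$$
NR_+=-qz_1z_2(T_1P-P)+qt\,(T_1z_1-qz_2)Pz_k .
$$

Both terms vanish, because $T_1P=P$ by (2.7), and so $T_1z_1P=T_1z_1T_1P=qz_2P$.

For the second identity let $Q=d_+d_-^2$ and $N'=(L_1-U_k)(L_1-U_{k-1})$. Composing (2.9) with $d_-$ on either side gives

$$
\begin{aligned}
(L_1-U_k)\,d_-\varphi&=-L_1\,d_-d_+d_-,\\
(L_1-U_{k-1})\,d_-d_+d_-&=(qL_1-U_{k-1})Q,\\
(L_1-U_{k-1})\,\varphi d_-&=-L_1Q .
\end{aligned}
$$

Since $N'$ commutes with right multiplication by $T_{k-1}$, we obtain

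$$
N'R_-=-qz_1^2(Q-QT_{k-1})+qt\,z_1Q(qz_k-z_{k-1}T_{k-1}).
$$

This vanishes because $QT_{k-1}=Q$ by (2.3), and so $Qz_{k-1}T_{k-1}=QT_{k-1}z_{k-1}T_{k-1}=qQz_k$. $\square$

## 3. Constructing Calibrated Representations

Throughout this section $E$ is an excellent weighted poset. Only covering relations enter the construction, so we take the order on $E$ to be the one they generate.

### 3.1. Chains and Excellent Posets

A ***chain*** is a finite sequence of consecutive steps, possibly of length zero. As in [GGS], we number its weights backwards:

$$
[\lambda;\underline w]=[\lambda;w_k,\dots,w_1].
$$

Thus $w_k$ is the first step and $w_1$ is the last. The top element is denoted $\lambda\cup\underline w$. Since the $p_m$ separate elements, it depends only on $\lambda$ and the multiset of weights.

By the Vandermonde determinant,

$$
\text{a finite sum }\sum_{u\in K^*}n_uu^m\text{ with }n_u\in\mathbb Z\text{ vanishes for all }m\ge1\text{ only if all }n_u=0. \tag{3.1}
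$$

In particular, two chains with the same endpoints have the same multiset of weights.

Suppose that a step of weight $x$ is followed immediately by a step of weight $y\notin\{qx,tx\}$. By excellence, we may exchange the two weights and obtain a chain with the same endpoints. We call this a ***flip***. Applying Definition 1.2 to both sides of a square shows that its weights satisfy

$$
y/x\notin\{1,\ q^{\pm1},\ t^{\pm1},\ (qt)^{\pm1}\}. \tag{3.2}
$$

**Lemma 3.1.**

a) *The weights of a chain are distinct. If $x$ and $y\in\{qx,tx\}$ both occur in it, then $x$ comes first.*

b) *If $a$ and $qta$ occur in a chain, then so does at least one of $qa$ and $ta$. If $E$ has no hooks, then both occur.*

c) *Any two chains with the same endpoints are connected by flips.*

*Proof.* Let $S$ be the set of weights of a chain. Call a total order $\prec$ on $S$ *compatible* if $x\prec y$ whenever $x,y\in S$ and $y\in\{qx,tx\}$. For example, any order by weakly increasing degree is compatible, where the degree of a rational function is the total degree of its numerator minus that of its denominator.

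Fix a compatible order. Two consecutive weights in strictly decreasing order can be flipped, and the flip lowers the number of inversions. So *every chain can be sorted by flips*.

This proves (c), since the two chains have the same sorted form. It also proves (a). Indeed, equal weights would be consecutive after sorting, which excellence forbids. Moreover, $x$ precedes $qx$ and $tx$ after sorting, and by (3.2) no flip changes their relative order.

For (b), let $H=S\cap\{a,qa,ta,qta\}$. Order $S\setminus H$ by degree. Insert $H$ as one block, in the order just written, between the elements of degree at most $\deg a+1$ and the remaining ones. To see that this order is compatible, let $x,y\in S$ with $y\in\{qx,tx\}$.

- If both or neither lie in $H$, then clearly $x\prec y$.
- If only $y$ lies in $H$, then $\deg x\le\deg a+1$, so $x\prec y$.
- If only $x$ lies in $H$, then $x\ne a$, so $\deg y\ge\deg a+2$ and $x\prec y$.

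After sorting, the elements of $H$ form a chain whose first weight is $a$ and whose last weight is $qta$. By excellence it has more than two steps, and if it has exactly three, it is a hook. $\square$

**Definition 3.2.** A chain is ***good*** if no two of its weights have ratio $t$.

Goodness depends only on the set of weights and passes to subchains. By Lemma 3.1(b), no two weights of a good chain have ratio $qt$. If $[\lambda;\underline w]$ is good, then either $w_i=qw_{i+1}$, or exchanging $w_i$ and $w_{i+1}$ is a flip and gives a good chain $[\lambda;s_i\underline w]$.

### 3.2. Representations From Posets

**Definition 3.3** ([GGS, Definition 3.20]). Let $c$ be an edge function. Let $V(E,c)=\bigoplus_kV_k$, where $V_k$ has the good chains with $k$ steps as a basis, and define

$$
\begin{aligned}
z_i[\lambda;\underline w]&=w_i[\lambda;\underline w],\\
\Delta_{p_m}[\lambda;\underline w]&=p_m(\lambda\cup\underline w)\,[\lambda;\underline w],\\
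T_i[\lambda;\underline w]&=[\lambda;\underline w]+\frac{w_i-qw_{i+1}}{w_i-w_{i+1}}\bigl([\lambda;s_i\underline w]-[\lambda;\underline w]\bigr),\\
d_-[\lambda;\underline w]&=[\lambda\cup w_k;w_{k-1},\dots,w_1],\\
d_+[\lambda;\underline w]&=\sum_xq^k\,c(\lambda\cup\underline w;x)\prod_{i=1}^k\frac{x-tw_i}{x-qtw_i}\;[\lambda;\underline w,x].
\end{aligned}
$$

The sum runs over those $x$ for which $[\lambda;\underline w,x]$ is a good chain. When $w_i=qw_{i+1}$, the second term in $T_i$ is zero.

The formula for $T_i$ is the seminormal form of [Ram]. By the remarks after Definition 3.2, all these operators are well defined and all coefficients in the sum for $d_+$ are nonzero.

**Lemma 3.4.** *Relations (2.1)–(2.6) hold on $V(E,c)$ for every edge function $c$.*

*Proof.* Fix $\lambda$ and send $[\lambda;\underline w]$ to the functional $f\mapsto f(w_1,\dots,w_k)$ on $K[X_1,\dots,X_k]$. Evaluations at distinct points are linearly independent, so this embeds the span of the good chains starting at $\lambda$. It takes $T_i$ and $z_j$ to the transposes of $\tau_i$ and $X_j$. Relations (2.1) and (2.2) are unchanged when products are reversed, so they follow from Theorem 2.1.

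For (2.3), note that $d_-^2$ takes the same value on $[\lambda;\underline w]$ and $[\lambda;s_{k-1}\underline w]$, and that $d_-$ does not affect $w_1,\dots,w_{k-1}$. Also, $d_+$ raises the index of each $w_i$ by one, and neither its range of summation nor its coefficients depend on the order of the $w_i$. The same index count gives (2.4). Relations (2.5) hold because $T_i$ and $d_-$ keep the top of a chain, while $d_+$ moves it by a step whose weight is the new eigenvalue of $z_1$.

Finally, $d_+d_-[\lambda;\underline w]$ and $d_-d_+[\lambda;\underline w]$ are combinations of good chains $[\lambda\cup w_k;w_{k-1},\dots,w_1,x]$. Let $C$ and $C'$ be their respective coefficients at one such chain. Relation (2.6) says that

$$
(x-qtw_k)\,C'=q(x-tw_k)\,C .
$$

If $[\lambda;\underline w,x]$ is good, this is immediate from the formula for $d_+$. Otherwise $C'=0$, and the pair of weights with ratio $t$ must be $\{w_k,x\}$. Then $x=tw_k$ by Lemma 3.1(a), so both sides vanish. $\square$

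Define $g:K^*\times K^*\to K^*$ by

$$
g(x,y)=\frac{(y-x)(y-qtx)}{(y-qx)(y-tx)}\quad\text{if }y/x\notin\{1,q,t,qt\},\qquad g(x,y)=1\quad\text{otherwise}.
$$

By (3.2), the right-hand side of (1.1) equals $g(x,y)/g(y,x)$. So the monodromy condition says that, on every square,

$$
\frac{c(\lambda;x)\,c(\lambda\cup x;y)}{g(x,y)}\quad\text{is symmetric in }x\text{ and }y. \tag{3.3}
$$

**Lemma 3.5.** *Relation (2.7) holds on $V(E,c)$ if and only if $c$ satisfies (1.1).*

*Proof.* Let $\mu=\lambda\cup\underline w$. The coefficient of a good chain $[\lambda;\underline w,x,y]$ in $d_+^2[\lambda;\underline w]$ is

$$
\sigma(x,y)\,c(\mu;x)\,c(\mu\cup x;y)\,\frac{y-tx}{y-qtx},\qquad \sigma(x,y)=q^{2k+1}\prod_{i=1}^k\frac{(x-tw_i)(y-tw_i)}{(x-qtw_i)(y-qtw_i)} .
$$

The operator $T_1-1$ kills the terms with $y=qx$. The other terms come in pairs related by a flip, and summing over them gives

$$
(T_1-1)d_+^2[\lambda;\underline w]=\sum_{x,y}\sigma(x,y)\,\frac{c(\mu;x)\,c(\mu\cup x;y)}{g(x,y)}\,\bigl([\lambda;\underline w,y,x]-[\lambda;\underline w,x,y]\bigr).
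$$

As $\sigma$ is symmetric, this vanishes when (3.3) holds. Conversely, take $k=0$. By (3.2), both sides of every square at $\mu$ are good, so vanishing forces (3.3). $\square$

**Lemma 3.6.** *If $c$ satisfies (1.1) and $E$ has no hooks, then (2.8) holds on $V(E,c)$.*

*Proof.* By Lemmas 3.4 and 3.5 we may apply Lemma 2.2. The $z_i$ are diagonal, so that lemma says that each matrix entry of $R_\pm$ is annihilated by an explicit scalar. It is enough to show that these scalars are nonzero.

The vector $R_+[\lambda;\underline w]$ is a combination of good chains $[\lambda\cup w_k;\underline u]$, and the scalar is $(u_1-qtw_k)(u_2-qtw_k)$. Suppose that $qtw_k$ occurs in $\underline u$. By Lemma 3.1(b), applied to $[\lambda;w_k,\underline u]$, so does $qw_k$. This contradicts the goodness of $[\lambda\cup w_k;\underline u]$.

The vector $R_-[\lambda;\underline w]$ is a combination of chains whose last weight $x$ is such that $[\lambda;\underline w,x]$ is a chain. The scalar is $(x-qtw_k)(x-qtw_{k-1})$. Suppose that $x=qtw_j$. By Lemma 3.1(b), applied to $[\lambda;\underline w,x]$, the weight $tw_j$ occurs in $\underline w$. This contradicts the goodness of $[\lambda;\underline w]$. $\square$

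**Lemma 3.7.** *If $E$ has a hook, then (2.8) fails on $V(E,c)$ for every edge function $c$.*

*Proof.* A chain $[\mu;b,tb]$ is not good. Hence $[\mu\cup b;tb]$ occurs in $\varphi[\mu;b]$ with the nonzero coefficient $c(\mu\cup b;tb)/(q-1)$. We use this observation twice.

Let $[\lambda;a,ta,qta]$ be a hook, and put $v=[\lambda;a]$ and $v'=[\lambda\cup a;ta,qta]$. Both are good, and $v'$ occurs in $d_+\varphi v$ by the observation. On the other hand, every chain in $T_1\varphi d_+v$ has a weight $y$ for which $[\lambda;a,y]$ is good. Such a $y$ is neither $ta$ nor $qta$, so $v'$ does not occur there. Thus $R_+v\ne0$.

Let $[\lambda;a,qa,qta]$ be a hook, and put $v=[\lambda;a,qa]$ and $v'=[\lambda\cup a\cup qa;qta]$. By the observation, $v'$ occurs in $\varphi d_-v$. On the other hand, $T_1v=v$, and $\varphi v$ is a combination of good chains $[\lambda\cup a;qa,x]$, all of which have $x\ne qta$. So $v'$ does not occur in $d_-\varphi T_1v$, and $R_-v\ne0$. $\square$

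*Proof of Theorem 1.3(2).* The equivalence is the combination of Lemmas 3.4–3.7. The good chains form an eigenbasis, with nonzero eigenvalues for the $z_i$. These eigenvalues determine $\underline w$. Together with the eigenvalues of the $\Delta_{p_m}$, they determine all $p_m(\lambda)$, and hence $\lambda$. So the representation is calibrated. $\square$

### 3.3. Existence and Uniqueness

*Proof of Theorem 1.3(1).* Choose a base point $o$ in each connected component of the Hasse diagram. A walk from $o$ to $\lambda$, which may go up and down, yields a finite sum

$$
p_m(\lambda)-p_m(o)=\sum_{u\in K^*}n_u(\lambda)\,u^m\qquad(m\ge1)
$$

with integer coefficients. By (3.1), the $n_u(\lambda)$ do not depend on the walk, and $n_u(\lambda\cup x)=n_u(\lambda)+\delta_{u,x}$. Put

$$
c(\lambda;x)=\prod_{u\in K^*}g(u,x)^{n_u(\lambda)}\in K^*. \tag{3.4}
$$

The expression in (3.3) then equals $\prod_u\bigl(g(u,x)g(u,y)\bigr)^{n_u(\lambda)}$, which is symmetric in $x$ and $y$. $\square$

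**Lemma 3.8.** *Two representations $V(E,c)$ and $V(E,c')$ are isomorphic if and only if there is a function $f:E\to K^*$ such that $c'(\lambda;x)/c(\lambda;x)=f(\lambda\cup x)/f(\lambda)$ for every step.*

*Proof.* An isomorphism preserves joint eigenspaces, so it rescales each good chain. It commutes with $d_-$, so the scalar on $[\lambda;\underline w]$ has the form $f(\lambda\cup\underline w)$. Any rescaling of this form commutes with $z_i$, $\Delta_{p_m}$, $T_i$ and $d_-$. It intertwines the two operators $d_+$ exactly when the stated identity holds, as the formula for $d_+$ shows. $\square$

*Proof of Theorem 1.4.* Solutions of (1.1) exist. Given one solution $c$, an edge function $c'$ is a solution exactly when $\phi=c'/c$ has equal products along the two sides of every square, that is, when $\phi$ is a 1-cocycle on $\Sigma_E$. By Lemma 3.8, the two representations are isomorphic exactly when $\phi$ is a coboundary. This proves the first assertion.

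Now let $\phi$ be a cocycle. By Lemma 3.1(c), its product along a chain from $\nu$ to $\mu$ depends only on the endpoints; call it $\Phi(\nu,\mu)$. Suppose that any two elements have a common lower bound. Fix $o\in E$ and set

$$
f(\mu)=\Phi(\nu,\mu)/\Phi(\nu,o),
$$

where $\nu$ is a lower bound of $\mu$ and $o$. Lowering $\nu$ does not change this ratio, and any two choices of $\nu$ have a common lower bound, so $f$ is well defined. Its coboundary is $\phi$. For upper bounds, use $f(\mu)=\Phi(o,\nu)/\Phi(\mu,\nu)$ in the same way. $\square$

### 3.4. Examples

**Example 3.9 (Partitions and related posets).** Weight Young's lattice by the $(q,t)$-contents of boxes. The box of content $qta$ can be added only after both $qa$ and $ta$, and each of these only after $a$. So there are no hooks. Since there is also a least element, Theorems 1.3 and 1.4 give a unique representation.

The operations on posets used in [GGS] do not create hooks. This is clear for ideals, for coideals and for rescaling the weights. Duality reverses chains and inverts $q$ and $t$, so it exchanges the two kinds of hook. In a product of posets in general position, weights from different factors never have ratio $q$ or $t$, so a hook would lie in one factor. In particular, the multipartition and Boolean posets of [GGS] have no hooks.

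**Example 3.10 (Failure of existence).** Let $E$ be the totally ordered set

$$
\lambda_0\xrightarrow{\ 1\ }\lambda_1\xrightarrow{\ t\ }\lambda_2\xrightarrow{\ qt\ }\lambda_3,\qquad p_m(\lambda_0)=0 .
$$

It is excellent and has no squares, so every edge function satisfies (1.1). For $v=[\lambda_0;1]$ we have $d_+v=0$, because $[\lambda_0;1,t]$ is not good. Hence $T_1\varphi d_+v=0$, whereas

$$
qd_+\varphi v=\frac{q}{q-1}\,d_+^2[\lambda_1]=\frac{q(q-t)}{(q-1)(1-t)}\,c(\lambda_1;t)\,c(\lambda_2;qt)\,[\lambda_1;t,qt]\ne0 .
$$

So no edge function gives a representation. In the proof of [GGS, Theorem 3.25], the verification of the cubic relations divides by the factors $x-qtw_k$ and $y-qtw_k$, which can vanish in the presence of a hook.

**Example 3.11 (Failure of uniqueness).** Let $E$ consist of the six nonempty proper subsets $S\subset\{1,2,3\}$, ordered by inclusion, with $p_m(S)=\sum_{u\in S}u^m$. There are no two-step chains, so $E$ is excellent and has neither hooks nor squares. The complex $\Sigma_E$ is a hexagon, and the isomorphism classes of the $V(E,c)$ are parametrized by $K^*$. The parameter is the alternating product of the six values of $c$. The proof of [GGS, Theorem 3.26] relies on the squares generating all cycles of the Hasse diagram, which is not the case here.

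## References

[BW] M. Bechtloff Weising, *Double Dyck path algebra representations from DAHA*, arXiv:2402.02843.

[CGM] E. Carlsson, E. Gorsky and A. Mellit, *The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes*, Math. Ann. 376 (2020), 1303–1336.

[CM] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018), 661–697.

[GGS] N. González, E. Gorsky and J. Simental, *Calibrated representations of the double Dyck path algebra*, arXiv:2311.17653.

[GGS2] N. González, E. Gorsky and J. Simental, *The elliptic Hall algebra and the double Dyck path algebra*, arXiv:2502.16113.

[Lus] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

[Mac] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.

[Ram] A. Ram, *Affine Hecke algebras and generalized standard Young tableaux*, J. Algebra 260 (2003), 367–415.

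[Ste] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996), 353–385.
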